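\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{\mathcal Y}
\newcommand{\La}{\Lambda}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}\par\medskip}
\newcommand{\defn}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{Complete families of indecomposable supersingular Abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In odd characteristic, the largest complete families of indecomposable supersingular principally polarized Abelian varieties of even dimension $g$ have dimension asymptotic to $g^2/4$, and exactly $2$ when $g=4$. It follows that $M_4$ contains complete curves consisting of supersingular curves.
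\end{abstract}

\maketitle

\head{\S 1. Introduction and Results}

We work over $k=\overline{\F}_p$, with $p$ odd. Write $A_g$ for the moduli space of principally polarized Abelian varieties, $A_g^\circ$ for the complement of the polarized products, and $S_g$ for the supersingular locus, which is complete of dimension $\lfloor g^2/4\rfloor$.

\begin{claim}{1.1 Main Theorem}
Let $\mu(g)$ be the largest dimension of a complete subvariety of $S_g\cap A_g^\circ$. For even $g\ge4$,
\[
\frac{g^2}{4}-\frac32\,g^{3/2}\ \le\ \mu(g)\ \le\ \frac{g^2}{4}. \tag{1}
\]
Moreover $\mu(4)=2$.
\end{claim}

Jacobians form an ample divisor in $A_4$, and this leads to the following, proved in \S 8.

\begin{claim}{1.2 Corollary}
The moduli space $M_4$ of smooth curves contains complete curves all of whose points are supersingular. These curves sweep out a locus of dimension at least three.
\end{claim}

Thus in every odd characteristic there is a Kodaira fibration of genus four with only supersingular fibres. The existence of a single smooth supersingular curve of genus four for every $p$ is a theorem of Kudo, Harashita and Senda \cite{KHS20}, reproved by Pries \cite{Pries24}.

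The background is the paper of Keel and Sadun \cite{KS03}. They explain why Faber's conjectures suggest looking for complete subvarieties of codimension $2g-1$ in $M_g$ and in $A_g^\circ$. The first open case for $M_g$ is a complete surface in $M_4$, and a complete threefold in $A_4^\circ$ would produce one.

Over $\mathbb C$ there is little room for such subvarieties. Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST24} show that a compact subvariety of $A_g$ has dimension at most $\max(g-1,g^2/16)$. By (1), the indecomposable supersingular locus alone has asymptotically four times as much. Large complete subvarieties of $A_g^\circ$ in characteristic $p$ are not in themselves new: an isogeny leaf \cite{Oort04} through a simple Abelian variety cannot meet a product. That argument is unavailable here, since every point of $S_g$ is isogenous to a power of an elliptic curve.

These results fall short of the problem posed in \cite{KS03}. We neither construct nor exclude a complete surface in $M_4$, and the dimension in (1) is about half of what is wanted in $A_g^\circ$. The equality $\mu(4)=2$ does settle one natural attempt: the desired threefold in $A_4^\circ$ does not exist inside the complete fourfold $S_4$.

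Several ingredients are borrowed. The use of $\alpha_p$-isogenies to produce complete families of smooth curves goes back to Oort \cite{Oort74}. The rational curves used below are those of Moret-Bailly \cite{MB81}, and Theorem 2.7 is a four-dimensional analogue of his observation that each of his pencils of surfaces contains products. The general structure of $S_g$ is due to Li and Oort \cite{LO98}. The parameter space in \S 5 is a variant of their flag type quotients, which van der Geer and Harashita \cite{GH23} describe in detail for $g=4$. The upper bound depends on a cycle relation of Canning, Oprea and Pandharipande \cite{COP24}.

\head{\S 2. Proof of Main Theorem}

This section fixes notation and reduces Theorem 1.1 to five statements, which are proved in \S\S 3--7. Whenever we need a universal family or a Chow group, we add a level structure prime to $p$.

\defn{2.1 Lattices}
Let $W=W(k)$, with Frobenius $\sigma$. For even $g$, let $\Sigma_g$ be the finite set of classes of polarized superspecial Abelian varieties $(X,\eta)$ of dimension $g$ with $\ker\eta=X[F]$.

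Fix such a pair and let $N$ be its rational covariant Dieudonn\'e module. It carries an alternating form with $\pair{Fy}{y'}=\pair{y}{Vy'}^\sigma$. Let $\La\subset N$ be the Dieudonn\'e module of the dual of $X$, and put $\La_i=F^i\La=V^i\La$. Then $\La_1$ is the module of $X$, and
\[
\La_i^\vee=\La_{1-i},\qquad p\La_i=\La_{i+2},\qquad \dim_k\La_i/\La_{i+1}=g. \tag{2}
\]
Conversely, any lattice $\La'\subset N$ with $F\La'=V\La'=\La'^\vee$ arises in this way from a member of $\Sigma_g$ that is $p$-isogenous to $X$. As a polarized Dieudonn\'e module, $\La$ depends only on $g$, see \cite[6.1]{LO98}. So for any partition of $g$ into even parts, it is the orthogonal sum of the corresponding modules.

Call a lattice $M\subset N$ \emph{admissible} if it is self-dual and stable under $F$ and $V$. It determines a principally polarized Abelian variety $A_M\in S_g$, with the same prime-to-$p$ Tate modules as $X$.

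All parameter spaces will be taken up to perfection, which changes neither topology, dimension nor completeness. The lattices between two fixed ones then form a projective variety \cite{Zhu17,BS17}, in which admissibility is a closed condition. Dieudonn\'e theory holds over perfect rings \cite[Theorem D]{Lau13}, so $M\mapsto A_M$ is a morphism. It has finite fibres, because only finitely many isogenies between two polarized Abelian varieties respect the polarizations.

\defn{2.2 Hulls}
Put $\tau=V^{-1}F$. This $\sigma^2$-linear operator preserves each $\La_i$ and gives $\La_i/\La_{i+1}$ an $\F_{p^2}$-structure. The $\tau$-stable subspaces are called \emph{rational}, and there are finitely many of them. A vector of $\La_i$ is \emph{generic} if its class in $\La_i/\La_{i+1}$ lies in no rational hyperplane. The \emph{hull} of $M$ is $M^+=\sum_{j\in\mathbb Z}\tau^jM$.

We use two facts from \cite[\S\S 1, 4]{LO98}. The points with $a$-number one are dense in $S_g$, and at such a point $(M^+)^\vee=F^{g-1}M^+$. Hence for $g=2r+2$ every such point is of the form $A_M$, for some member of $\Sigma_g$, with
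\[
M^+=\La_{-r}. \tag{3}
\]
This $M$ is generated over $W[F,V]$ by one vector. That vector is generic in $\La_{-r}$, since otherwise $M$ would lie in the preimage of a rational hyperplane.

\begin{claim}{2.3 Lemma}
Let $M$ be admissible.

{\rm(a)} If $M\subset\La_i$ and $M$ contains a generic vector of $\La_i$, then $M^+=\La_i$.

{\rm(b)} Suppose that $(X,\eta)$ is not a polarized product, and that
\[
\La=F^rM^++F^{-1}(M^+)^\vee \tag{4}
\]
for some $r\ge0$. Then $A_M\in A_g^\circ$. Condition {\rm(4)} holds if $M^+=\La_{-r}$.
\end{claim}

\begin{proof}
(a) The image of $M^+$ in $\La_i/\La_{i+1}$ is rational, so it is everything. Thus $\La_i=M^++F\La_i$. Now iterate, using $FM^+\subset M^+$.

(b) A decomposition of $A_M$ gives a self-adjoint idempotent $\epsilon\ne0,1$ in $\operatorname{End}(X)\otimes\mathbb Q$ which preserves $M$ and the prime-to-$p$ Tate modules. It commutes with $F$ and $V$. So it preserves $M^+$ and its dual, and by (4) it preserves $\La_1$. Hence $\epsilon\in\operatorname{End}(X)$, and $(X,\eta)$ is a product. The last assertion follows from (2).
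\end{proof}

The lemma is useful because, although the hull can drop under specialization, containing a fixed generic vector is a closed condition. In \S 3 and \S 4 we prove:

\begin{claim}{2.4 Theorem}
For every even $g\ge4$, some member of $\Sigma_g$ is not a polarized product.
\end{claim}

\begin{claim}{2.5 Theorem}
Let $g=mn$ with $n=2r+2$. There is a generic vector $e\in\La_{-r}$ for which
\[
Z(e)=\{M\text{ admissible}\mid e\in M\subset\La_{-r}\}
\]
is nonempty and has dimension at least $mn(n-1)(m-2)/4$.
\end{claim}

We now deduce (1), in which only the lower bound needs proof. Choose $(X,\eta)$ by Theorem 2.4. Let $n=2r+2$ be the even integer with $\sqrt g\le n<\sqrt g+2$, and let $m=\lfloor g/n\rfloor$. Split $\La=\La'\oplus\La''$ according to the partition $g=mn+(g-mn)$, and form $Z(e)$ in the first summand.

In the second summand, the admissible lattices between $\La''_1$ and $\La''$ correspond to the Lagrangian subspaces of $\La''/\La''_1$. Fix one, $M''$, which contains a generic vector. By Lemma 2.3(a), for $M'\in Z(e)$ the lattice $M'\oplus M''$ has hull $\La'_{-r}\oplus\La''$. This hull satisfies (4). So the complete variety $Z(e)$ maps with finite fibres to $S_g\cap A_g^\circ$.

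For $g\le36$ the lower bound in (1) is not positive. For $g>36$ we have
\[
mn\cdot(n-1)(m-2)>(g-\sqrt g-2)(g-4\sqrt g-4)\ge g^2-6g^{3/2},
\]
which proves (1).

For $g=4$ we need a finer description. It is given in \S 5.

\begin{claim}{2.6 Theorem}
For each member of $\Sigma_4$ there is a complete family $\Y$ of admissible lattices, with a map $\pi:\Y\to B$ to a surface, having the following properties.

{\rm(a)} The images of these families cover $S_4$.

{\rm(b)} For $b$ in a two-dimensional open set $B^\circ\subset B$, the lattices in the fibre $\Y_b$ form a complete surface, and each has hull $\La$ or $\La_{-1}$.
\end{claim}

Together with (2.3) and (2.4), part (b) gives $\mu(4)\ge2$. The obstruction to going further is the following, proved in \S 6.

\begin{claim}{2.7 Theorem}
For each member of $\Sigma_4$ there is a vector $v\in\La\setminus\La_1$, with $\tau v=v$, such that $A_M$ is a polarized product for every admissible $M$ containing $v$.
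\end{claim}

From it we deduce in \S 7:

\begin{claim}{2.8 Theorem}
Every irreducible closed threefold in $\Y$ contains a point at which $A_M$ is a polarized product.
\end{claim}

If $\mu(4)\ge3$, then $S_4\cap A_4^\circ$ contains a complete irreducible threefold. By Theorem 2.6(a) it is the image of an irreducible closed threefold in some $\Y$, contrary to Theorem 2.8. So $\mu(4)=2$.

\head{\S 3. Masses}

\begin{proof}[Proof of Theorem 2.4]
Put $z_i=|\zeta(1-2i)|$. The mass formula, see \cite[\S 2.2]{KYY20}, reads
\[
m_g:=\sum_{\Sigma_g}\frac1{|\operatorname{Aut}(X,\eta)|}
=\prod_{i=1}^g\frac{z_i}2\ \prod_{i=1}^{g/2}(p^{4i-2}-1). \tag{5}
\]
The degree of a polarization is a square. So the factors of a product in $\Sigma_g$ have even dimensions $a\le b$, and they belong to $\Sigma_a$ and $\Sigma_b$. Products of this type have total mass at most $m_am_b$.

We have $z_1=\frac1{12}$, $z_2=\frac1{120}$, $z_3=\frac1{252}$ and $z_4=\frac1{240}$. By the functional equation, $z_i$ increases for $i\ge3$. Therefore
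\[
\frac{m_am_b}{m_g}
=\prod_{i=1}^a\frac{z_i}{z_{b+i}}\ \prod_{i=1}^{a/2}\frac{p^{4i-2}-1}{p^{4i-2+2b}-1}
<21\cdot2\cdot p^{-ab}.
\]
For fixed $g$ the numbers $ab$ are distinct integers, all at least $4$. So products account for a fraction less than $42\sum_{j\ge4}3^{-j}=\frac79$ of the mass.
\end{proof}

\head{\S 4. Counting lattices}

Throughout this section $g=mn$ and $n=2r+2$. For a lattice $M$, let $d_i(M)$ be the dimension of the image of $M\cap\La_i$ in $\La_i/\La_{i+1}$.

\begin{claim}{4.1 Lemma}
There is an admissible $M_0\subset\La_{-r}$ which contains a generic vector $e$ of $\La_{-r}$ and satisfies
\[
d_i(M_0)=m(i+r+1),\qquad -r-1\le i\le r+1. \tag{6}
\]
\end{claim}

\begin{proof}
For $m=1$ take a lattice as in (3), with generator $e$. Up to the bijection $V^{i+r}$, the vectors $F^aV^be$ with $a+b=i+r$ give the classes of $e,\tau e,\dots,\tau^{i+r}e$. Since $e$ is generic, $d_i\ge i+r+1$ in the stated range. By self-duality, $\sum_{i=-r}^rd_i$ is half the length of $\La_{-r}/\La_{r+1}$, namely $n(n-1)/2$. This forces equality.

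In general, split $\La$ into $m$ summands and add the lattices just found, with generators $e_1,\dots,e_m$. No rational hyperplane contains the classes of all the $e_j$. As there are only finitely many rational hyperplanes, a general linear combination of the $e_j$ is generic.
\end{proof}

Let $K$ be the stabilizer of the chain $(\La_i)$ in $\operatorname{Sp}(N)$, modulo the subgroup acting trivially on every $\La_i/\La_{i+n}$. It is a quotient of a parahoric subgroup, and so a connected algebraic group. It acts on the lattices between $\La_{r+2}$ and $\La_{-r}$. The map $\Phi(\gamma)=F\gamma F^{-1}$ is a Frobenius endomorphism of $K$. Let $K_0$ be the stabilizer of $M_0$. Then $K_1=\Phi(K_0)$ is the stabilizer of $FM_0$.

\begin{claim}{4.2 Lemma}
The $K_0$-orbit of $FM_0$ has dimension at least $\delta=m^2n(n-1)/4$.
\end{claim}

\begin{proof}
Any two self-dual lattice chains are split by a common symplectic frame, since two facets of the building lie in a common apartment \cite[Ch.~20]{Garrett97}. Apply this to $(\La_i)$ and to the chain through $M_0\supset FM_0\supset pM_0$. We obtain a symplectic basis $u_1,\dots,u_{2g}$ of $M_0$ which splits every $\La_i$, such that $u_1,\dots,u_g$ are mutually orthogonal and
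\[
FM_0=\langle pu_1,\dots,pu_g,u_{g+1},\dots,u_{2g}\rangle.
\]
Let $a_j$ be the largest $i$ with $u_j\in\La_i$. The number of $j\le g$ with $a_j=i$ is
\[
d_i(M_0)-d_i(FM_0)=d_i(M_0)-d_{i-1}(M_0).
\]
By (6), the list $a_1,\dots,a_g$ contains each of $-r,\dots,r+1$ exactly $m$ times.

Let $c$ be a symmetric $g\times g$ matrix over $W$ with $c_{jl}=0$ unless $a_j+a_l\ge2$. The transformation
\[
\gamma_c(y)=y+\sum_{j,l\le g}c_{jl}\pair{y}{u_j}u_l
\]
is symplectic, preserves $M_0$, and has inverse $\gamma_{-c}$. By (2),
\[
\pair{\La_i}{\La_a}\La_b=p^{\lfloor(i+a-1)/2\rfloor}\La_b\subset\La_{i+a+b-2},
\]
so $\gamma_c$ also preserves each $\La_i$. The lattice $\gamma_cFM_0$ determines $c$ modulo $p$.

Of the $n^2$ ordered pairs from $\{-r,\dots,r+1\}$, exactly $n(n-1)/2$ have sum at least $2$. So $c$ has at least $\delta$ free entries.
\end{proof}

\begin{proof}[Proof of Theorem 2.5]
The double coset $K_0K_1$ has pure dimension, which by Lemma 4.2 is at least $\dim K_0+\delta$. By Lang's theorem the map $\gamma\mapsto\gamma^{-1}\Phi(\gamma)$ is a finite covering of $K$. Let $G$ be an irreducible component of the preimage of $K_0K_1$ that contains the identity. Then $\dim G\ge\dim K_0+\delta$.

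For $\gamma\in G$ there is $\kappa\in K_0$ with
\[
F(\gamma M_0)=\Phi(\gamma)FM_0=\gamma\kappa FM_0.
\]
This lattice lies between $p\gamma M_0$ and $\gamma M_0$. So $\gamma M_0$ is admissible.

Now consider the map
\[
G\times(M_0/\La_{r+1})\longrightarrow\La_{-r}/\La_{r+1},\qquad(\gamma,y)\mapsto\gamma y.
\]
The source is irreducible of dimension $\dim G+(n-1)g/2$, and the target has dimension $(n-1)g$. The fibre over $e$ contains $(1,e)$, so it has dimension at least $\dim G-(n-1)g/2$. This fibre projects injectively to $G$, and $\gamma\mapsto\gamma M_0$ sends it into $Z(e)$ with fibres of dimension at most $\dim K_0$. Hence
\[
\dim Z(e)\ \ge\ \delta-\frac{(n-1)mn}2=\frac{mn(n-1)(m-2)}4. \qedhere
\]
\end{proof}

\head{\S 5. Cones}

From now on $g=4$. Put $H=\La/\La_1$, with the symplectic form $\psi=p\pair{\ }{\ }\bmod p$. It satisfies $\psi(\tau s,\tau t)=\psi(s,t)^{p^2}$. The Lagrangian planes $U\subset H$ form a quadric threefold $Q$, and the preimage $M_U\subset\La$ of each is admissible. Let
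\[
B=\{(\ell,U)\in\PP(H)\times Q\mid \ell+\tau\ell\subset U\}.
\]
It maps onto the surface $T\subset\PP(H)$ defined by $\psi(\tau t,t)=0$. In a rational symplectic basis this equation is
\[
t_1^{p^2}t_4-t_4^{p^2}t_1+t_2^{p^2}t_3-t_3^{p^2}t_2=0,
\]
so $T$ is smooth and irreducible of degree $p^2+1$. If $\ell$ is not rational, then $U=\ell+\tau\ell$. Thus $B\to T$ is bijective away from the finitely many rational points, over which the fibres are lines.

Fix $b=(\ell,U)\in B$, and let $\La_\ell=\{y\in\La_{-1}\mid Vy\bmod\La_1\in\ell\}$. Both $F$ and $V$ map $\La_\ell$ into $M_U$. So $P_b=\La_\ell/M_U$ is a three-dimensional vector space, on which
\[
\varphi(y,y')=p\pair{Fy}{y'}\bmod p
\]
is well defined, $\sigma$-linear in $y$ and linear in $y'$. This form vanishes on the plane $\La/M_U=H/U$.

Choose $e\in\La_\ell\setminus\La$, let $t\in H$ be the class of $Ve$, and write $y=ze+w$ with $w\in H/U$. Then $\varphi(y,y)=z\,f_b(y)$, where
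\[
f_b(y)=\varphi(e,e)\,z^p+\psi(\tau t,w)\,z^{p-1}+\psi(w,t)^p. \tag{7}
\]
The last term is not identically zero. So $f_b=0$ defines a family of plane curves $C_b\subset\PP(P_b)$ over all of $B$.

For $[y]\in C_b$ put $R_y=M_U+Wy$. Then $R_y/R_y^\vee$ is a symplectic plane over $k$. The equation $\varphi(y,y)=0$ says that $FR_y\subset R_y^\vee$, and by adjointness $VR_y\subset R_y^\vee$ as well. Hence the self-dual lattices $M\subset R_y$ form a projective line, and all of them are admissible. We call this line the \emph{ruling} over $[y]$. Every ruling contains $M_U$. Define
\[
\Y=\{(b,[y],M)\mid b\in B,\ [y]\in C_b,\ M\subset R_y\text{ self-dual}\}.
\]
This is complete, and $\Y_b$ is a $\PP^1$-bundle over $C_b$.

\begin{proof}[Proof of Theorem 2.6]
(a) The union of the images is closed. By (2.2) it is enough to treat an admissible $M$ generated by a generic vector $e\in\La_{-1}$. Let $t$ be the class of $Ve$, so that $\tau t$ is the class of $Fe$. Since $\pair{Ve}{Fe}\in W$, these classes span a Lagrangian plane $U$. Then $M_U$ contains $Fe$ and $Ve$, so $M\subset M_U+We$. Since $\pair{Fe}{e}\in W$, we have $\varphi(e,e)=0$. Thus $[e]\in C_b$ for $b=(kt,U)$, and $M$ lies on the ruling over $[e]$.

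(b) Let $B^\circ$ be the set where $\ell$ lies in no rational plane. It is two-dimensional because $T$ is irreducible and is not a plane. If $M\neq M_U$ lies on the ruling over $[y]$, then $R_y=M+M_U$. So the lattices in $\Y_b$ form a surface.

Let $M$ be one of them, with $b\in B^\circ$. If $M\not\subset\La$, it contains a vector of $\La_\ell\setminus\La$, and this is generic in $\La_{-1}$.

Suppose instead that $M\subset\La$. We claim that $\ell\subset M/\La_1$. If $z\ne0$, then $R_y\cap\La=M_U$, so $M=M_U$. If $z=0$, then $\psi(w,t)=0$ by (7). In that case the Lagrangian $M/\La_1$ lies in $\ell^\perp$, and so contains $\ell$. Thus $M$ contains a generic vector of $\La$.

In both cases Lemma 2.3(a) applies.
\end{proof}

\head{\S 6. Every quadric contains a product}

Let $\lambda_i=c_i(\E)$, where $\E$ is the Hodge bundle, and let $J_4\subset A_4$ be the image of the curves of compact type.

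\begin{claim}{6.1 Lemma}
In Chow groups with rational coefficients, $\lambda_1$ vanishes on $A_4\setminus J_4$, and $\lambda_3$ vanishes on the complement of the image of $A_1\times A_3$.
\end{claim}

\begin{proof}
Over $\mathbb C$, the locus $J_4$ is the zero set of Schottky's modular form \cite{Igusa81}, and $[A_1\times A_3]=20\lambda_3$ in $\operatorname{CH}^3(A_4)_{\mathbb Q}$ by \cite[Theorem 1 and Proposition 2]{COP24}. The resulting relations already hold over $\overline{\mathbb Q}$.

The Torelli map on curves of compact type and the product map are both proper over $\mathbb Z_{(p)}$. So the two cycles specialize to cycles supported on the corresponding loci in characteristic $p$. Specialization preserves Chern classes \cite[20.3]{Fulton84}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem 2.7]
Consider the family $U\mapsto A_{M_U}$ over $Q$, and let $\mathcal U$ be the tautological bundle. The Lie algebra $M_U/VM_U$ is an extension of $M_U/\La_1=\mathcal U$ by $V\La/VM_U$. The operator $V$ identifies the Frobenius pullback of the latter bundle with $\La/M_U=\mathcal U^*$. Writing $c_i=c_i(\mathcal U^*)$, we find
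\[
c(\E^*)=(1-c_1+c_2)\Bigl(1+\frac{c_1}p+\frac{c_2}{p^2}\Bigr),
\qquad
\lambda_3=-\frac{p-1}{p^2}\,c_1c_2. \tag{8}
\]
(After pulling back by a power of Frobenius, everything is defined on the quadric itself. This only multiplies $\lambda_3$ by a power of $p$.) On $Q$, the class $c_1$ is a hyperplane and $c_2$ is a line. So $\lambda_3$ has nonzero degree. By Lemma 6.1, some $A_{M_U}$ is a polarized product with an elliptic factor.

Let $D\subset M_U$ be the Dieudonn\'e module of that factor. It is unimodular and $\tau$-stable, so it has a basis $v,Fv$ with $\tau v=v$. Since $\pair v{Fv}$ is a unit while $\pair{\La_1}{\La_2}=pW$, we have $v\notin\La_1$.

An admissible $M$ containing $v$ contains $D$, and so equals $D\oplus(M\cap D^\perp)$. The idempotent of the elliptic factor therefore preserves $M$. It also preserves the prime-to-$p$ Tate modules, so it decomposes $A_M$.
\end{proof}

\head{\S 7. Threefolds}

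Take $v$ as in Theorem 2.7, with class $\bar v\in H$. Call a point of $\Y$ \emph{split} if $A_M$ is a polarized product.

\begin{claim}{7.1 Lemma}
Let $b=(\ell,U)\in B$, where $\ell$ is not rational and $\ell\subset\bar v^\perp$. Then every complete curve in $\Y_b$ contains a split point.
\end{claim}

\begin{proof}
Since $\tau\bar v=\bar v$, the plane $U=\ell+\tau\ell$ is orthogonal to $\bar v$. It is Lagrangian, so $v\in M_U$. Thus every ruling contains a split point.

An irreducible curve other than a ruling maps onto a component of $C_b$. The function $y\mapsto p\pair vy\bmod p$ is a linear form on $P_b$, so it vanishes at some point $[y]$ of that component. There $v\in R_y^\vee$. Hence the whole ruling over $[y]$ is split, and the curve meets it.
\end{proof}

\begin{claim}{7.2 Lemma}
Let $b=(\ell,U)\in B$ with $\ell$ rational. Then every irreducible component of $\Y_b$ contains a split point.
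\end{claim}

\begin{proof}
Here $\tau t$ is a multiple of $t$, so (7) is a binary form in $z$ and $\psi(w,t)$. Thus $C_b$ is a union of lines. Fix one of them. It corresponds to a lattice $\La'$ with $M_U\subset\La'\subset\La_\ell$ and $\dim\La'/M_U=2$.

The polynomial $\varphi(y,y)$ vanishes on $\La'/M_U$. Since the monomials $y_i^py_j$ are distinct, the form $\varphi$ itself vanishes there. So $F\La'$ and $V\La'$ lie in $\La'^\vee$. All three lattices have colength $4$ in $\La'$, and therefore $F\La'=V\La'=\La'^\vee$. By (2.1), Theorem 2.7 applies to $\La'$. Let $v'$ be the vector it provides.

Put $U_0=M_U/F\La'$. The rulings over our line consist of all Lagrangians in $\La'/F\La'$ which meet $U_0$ nontrivially. One of these contains $\bar v'$: take $U_0$ if $\bar v'\in U_0$, and $k\bar v'+(U_0\cap\bar v'^\perp)$ otherwise. The corresponding point is split.
\end{proof}

\begin{proof}[Proof of Theorem 2.8]
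Let $Z\subset\Y$ be an irreducible closed threefold. The fibres of $\pi$ are surfaces, so $\pi(Z)$ has dimension one or two.

If it has dimension two, it maps onto $T$. The curve $T\cap\PP(\bar v^\perp)$ contains a point $\ell$ that is not rational. The fibre of $Z$ over the corresponding $b$ contains a curve, and Lemma 7.1 applies.

If it has dimension one, then $Z$ contains a component of $\Y_b$ for every $b\in\pi(Z)$. If $\ell$ is rational for some such $b$, Lemma 7.2 applies. Otherwise $\pi(Z)$ maps bijectively onto a complete curve in $T$. This curve meets the plane $\PP(\bar v^\perp)$, and Lemma 7.1 applies again.
\end{proof}

\head{\S 8. $M_4$}

\begin{proof}[Proof of 1.2]
Choose a member of $\Sigma_4$ which is not a product. For $b\in B^\circ$, the image $S_b$ of $\Y_b$ is a complete surface in $S_4\cap A_4^\circ$, by (2.3) and (2.6).

If $S_b\cap J_4$ were finite, then $S_b$ would contain a complete curve missing $J_4$. This contradicts Lemma 6.1, since $\lambda_1$ is ample. So $S_b\cap J_4$ contains a complete curve.

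A stable curve of compact type is smooth exactly when its Jacobian is indecomposable. So the Torelli map $M_4\to A_4^\circ$ is proper, with image $J_4\cap A_4^\circ$. The preimage of our curve is then a complete curve in $M_4$, and all its points are supersingular.

Finally, remove from $B^\circ$ the points lying over the finitely many lines on $T$. A given lattice $M$ then occurs in only finitely many of the fibres $\Y_b$. Indeed, if $M\not\subset\La$, then $M$ determines $\ell$. If $M\subset\La$, then $\ell$ lies in $T\cap\PP(M/\La_1)$, by the proof of Theorem 2.6(b). So the two-parameter family of complete curves sweeps out a locus of dimension at least three.
\end{proof}

\end{document}
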